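\documentclass[12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\reg}{\mathrm{reg}}

\title{Markov Perfect Equilibria for Nonzero-Sum Dynkin Games and Systems of Reflected BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that discounted nonzero-sum stopping games driven by a nondegenerate diffusion have Markov perfect equilibria in randomized stopping times. The dimension and the number of players are arbitrary, and the payoffs are only continuous and integrable. Under a natural rule for ties, the result covers all two-player games, all games in which those who do not stop are indifferent to who does, and all strict wars of attrition. The equilibrium is built by penalization, and a time reversal argument shows that the strategies remain independent in the limit. As an application we solve the associated system of reflected backward stochastic differential equations.
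\end{abstract}

\section{Introduction}

Reflected backward stochastic differential equations (reflected BSDEs) go back to El Karoui et al. (1997, \cite{EKPPQ}). Given a terminal value $\xi$, a generator $f$ and an obstacle $L$, one looks for adapted processes $(Y,Z,K)$, with $K$ non-decreasing, such that
\begin{equation}\label{rbsde}
\begin{gathered}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^TZ_s\,dB_s,\\
Y\geq L,\qquad \int_0^T(Y_s-L_s)\,dK_s=0.
\end{gathered}
\end{equation}
The process $Y$ is the value of an optimal stopping problem. Hamad\`ene and Popier \cite{HP} solved (\ref{rbsde}) for data in $L^p$, $1<p<2$, both through the Snell envelope and by penalization, with finance, control and games in view. The integrability of the data has since been reduced to conditions of $L^1$ type (see \cite{RTY}, and \cite{FH} for equations without reflection).

The application to games is much less complete. Zero-sum stopping games correspond to equations with two barriers \cite{CK}. In nonzero-sum games where the players control a drift, systems of BSDEs provide equilibria in feedback form (see \cite{HLP}, and \cite{HSW} for the infinite horizon). This paper supplies the corresponding existence theorem for stopping.
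\medskip

In a nonzero-sum Dynkin game, $N$ players observe a diffusion $X$ and each chooses a time $\tau_j$. If player $j$ is the first to stop, player $i$ receives
$$e^{-r\tau_j}G_{ij}(X_{\tau_j}).$$
We write $R_i=G_{ii}$. The game is a \emph{war of attrition} if $R_i\le G_{ij}$ everywhere, as when firms decide who leaves a market. Where the opposite inequality holds, the players try to \emph{preempt} each other. The usual solution concept is the \emph{Markov perfect equilibrium}: each decision depends on the current state only, and the strategies form a Nash equilibrium from every initial state.

The Markovian problem was posed by Bensoussan and Friedman (1977, \cite{BF}) as a system of quasi-variational inequalities. Their existence result, and those of Nagai \cite{Na} and Cattiaux and Lepeltier \cite{CL}, concern two players and need structural conditions, typically that the discounted payoff of the player who does not stop is a supermartingale. Equilibria of threshold type in dimension one are studied in \cite{DFM}. Hamad\`ene and Zhang \cite{HZ}, and Hamad\`ene and Hassani \cite{HH} for $N$ players, removed the supermartingale condition in the war of attrition, but their Nash equilibria need not be Markov or perfect. Without an order between the payoffs, Laraki and Solan \cite{LS} obtained $\eps$-equilibria for two players. For three players even these may fail to exist in deterministic games \cite{LSV}.

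The closest works are those of D\'ecamps, Gensbittel and Mariotti \cite{DGM} and of Christensen and Schultz \cite{CS}. They construct Markov perfect equilibria for the war of attrition between \emph{two} players who observe a \emph{one-dimensional} diffusion. An example in \cite{DGM} shows that randomization cannot be avoided.
\medskip

We prove (Theorem \ref{main}) that a Markov perfect equilibrium exists for a nondegenerate diffusion in any dimension, with continuous integrable payoffs, in each of the following cases:
\begin{enumerate}
\item[(a)] $N=2$, with no order between the payoffs;
\item[(b)] $N$ is arbitrary and $G_{ij}$ does not depend on $j\neq i$, again with no order;
\item[(c)] $N$ is arbitrary and $R_i<G_{ij}$ for $j\neq i$, with any dependence on $j$.
\end{enumerate}
When preemption is possible we assume that a player who alone strictly prefers to be first wins a tie. To our knowledge, no general existence theorem was available in dimension two, or for three players, or outside the war of attrition. As in \cite{DGM,CS}, the game is stationary and the payoffs are ordinary expectations. Our proof does not cover a finite horizon or a degenerate diffusion.

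The starting point is the penalization used in \cite{EKPPQ,HP}, read as stopping at a bounded rate \cite{Kr}. It leads to a system of BSDEs in which the penalty of each player is the rate at which he ends the game for the others. The difficulty is the passage to the limit. Limits of a single Markov stopping rule are known from the theory of perforated domains \cite{BC,BDM,DG}, but limits of independent rules need not be independent. For instance, two players who stop on the same cloud of tiny balls stop, in the limit, at the same Poisson time. We exclude this in two steps. First, a player who prefers to be second does not stop just \emph{before} another one. Second, the law of a nondegenerate diffusion is equivalent to that of its time reversal, so he does not stop just \emph{after} another one either.
\medskip

Section 2 contains the assumptions and the tools from potential theory. The penalized system is studied in Section 3, and the independence of the limiting strategies is proved in Section 4. Section 5 gives the existence theorem. In Section 6 we derive the system of reflected BSDEs satisfied by the equilibrium payoffs.

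\section{Notations, setting of the game and preliminary results}

Let $\cO\subset\R^d$ be open. Closures are taken in $\cO$. We consider the equation $dX_t=b(X_t)dt+\sigma(X_t)dB_t$, where $B$ is a $d$-dimensional Brownian motion, and assume:
\begin{enumerate}
\item[(H1)] $b$ and $\sigma$ are locally Lipschitz on $\cO$, $\sigma(x)$ is invertible for every $x$, and $X$ never leaves $\cO$.
\end{enumerate}
We work on the canonical space, with laws $\Prb_x$, semigroup $P_t$, shifts $\vartheta_t$ and the usual augmented filtration $(\F_t)$. This filtration is Brownian, so martingales are continuous and stopping times are predictable. The exit time of an open set $U$ is denoted by $e_U$.

Let $N\ge2$ and $r>0$. Let $G_{ij}$, $1\le i,j\le N$, be continuous functions on $\cO$ and put $R_i=G_{ii}$. We assume:
\begin{enumerate}
\item[(H2)] with $\Gamma=\sup_{t\ge0}\max_{i,j}e^{-rt}|G_{ij}(X_t)|$, the function $x\mapsto\E_x\Gamma$ is locally bounded, and $e^{-rt}G_{ij}(X_t)\to0$ as $t\to\infty$, $\Prb_x$-a.s. for all $x$.
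\end{enumerate}
Every discounted payoff is taken to be $0$ at time $\infty$. Set
$$\Delta_i=\min_{j\ne i}G_{ij}-R_i .$$
Player $i$ is called \emph{reluctant} at $x$ if $\Delta_i(x)>0$, and \emph{eager} at $x$ if $\Delta_i(x)<0$. Let $\Sigma$ be the closed set where at least two players are not reluctant, and let $D=\cO\setminus\Sigma$. Two facts follow at once. At a point of $D$, one of any two players is reluctant. At a point of $\overline D$, at most one player is eager.
\begin{enumerate}
\item[(H3)] For $x\in\Sigma$ and every $i$, $G_{ij}(x)$ does not depend on $j\ne i$. Its value is denoted by $G_i(x)$.
\end{enumerate}
This holds in the cases (a), (b) and (c) of the introduction. In case (c) the set $\Sigma$ is empty.

If $J$ is the set of players who stop first and $x$ is the current state, player $i$ receives $G_{iJ}(x)$. On these payoffs we assume:
\begin{enumerate}
\item[(H4)] \begin{enumerate}
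\item[(i)] $G_{iJ}$ is Borel and $\min_{j\in J}G_{ij}\le G_{iJ}\le\max_{j\in J}G_{ij}$;
\item[(ii)] if $x\in\Sigma$ and $i$ is the only member of $J$ who is eager at $x$, then $G_{iJ}(x)=R_i(x)$.
\end{enumerate}
\end{enumerate}
Condition (ii) is void in a war of attrition. It is the customary outcome at the boundary of a preemption region \cite{FT,RS}. A fair lottery among the eager members of $J$, or among all its members if none is eager, satisfies (H4).

A \emph{strategy} is an adapted, right-continuous, non-increasing process $M$ with values in $[0,1]$. The player stops at $\inf\{t:M_t\le V\}$, where $V$ is uniform on $(0,1)$. Thus $M_t$ is the conditional probability, given $X$, that he has not stopped by time $t$. The variables $V$ of the players are independent of each other and of $X$. If $\tau_1,\dots,\tau_N$ are the resulting times, the payoff of player $i$ is
$$\E_x\big[e^{-r\tau}G_{iJ}(X_\tau)\big],\qquad \tau=\min_j\tau_j,\quad J=\{j:\tau_j=\tau\}.$$

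\begin{defin}
A strategy is \emph{Markov} if $M_{\theta+s}=M_\theta\,(M_s\circ\vartheta_\theta)$ $\Prb_x$-a.s., for all $x$, all $s\geq0$ and all finite stopping times $\theta$. A \emph{Markov perfect equilibrium} is an $N$-tuple of Markov strategies such that, for every $x\in\cO$, no player can increase his payoff by using another strategy, Markov or not.
\end{defin}

A strategy is a mixture of stopping times, so it is enough to consider deviations to stopping times.
\medskip

We fix a probability $\nu$, equivalent to Lebesgue measure on $\cO$, such that $\E_\nu\Gamma<\infty$. Recall that $\varphi\geq0$ is \emph{$1$-excessive} if $e^{-t}P_t\varphi\uparrow\varphi$ as $t\downarrow0$. The process $\varphi(X)$ is then a.s. right-continuous \cite[Ch.~II]{BG}. For a closed set $F$ we put $\zeta_F=\inf\{t>0:X_t\in F\}$ and $F^{\reg}=\{x:\Prb_x(\zeta_F=0)=1\}$, which is a subset of $F$. We write $\zeta=\zeta_\Sigma$.

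\begin{lem}\label{diff}
Under (H1) the following hold.
\begin{enumerate}
\item[(i)] For $t>0$ and every $x$, the law of $X_t$ under $\Prb_x$ has a density. For bounded Borel $\varphi$, $P_t\varphi\to\varphi$ in $L^1(\nu)$ as $t\to0$.
\item[(ii)] Under $\Prb_\nu$ the laws of $(X_t)_{t\le s}$ and $(X_{s-t})_{t\le s}$ are equivalent, for every $s>0$.
\item[(iii)] A bounded $1$-excessive function $\varphi$ is Borel, and $\varphi(X)$ is $\Prb_x$-a.s. continuous for every $x$.
\item[(iv)] A uniformly bounded sequence of $1$-excessive functions has a subsequence which converges in $L^1(\nu)$ to a $1$-excessive function.
\item[(v)] If $F$ is closed, then $X_{\zeta_F}\in F^{\reg}$ a.s. on $\{\zeta_F<\infty\}$, and $\nu(F\setminus F^{\reg})=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U$ be open and relatively compact in $\cO$. Let $a$ be a bounded, Lipschitz, uniformly elliptic symmetric matrix on $\R^d$, equal to $\sigma\sigma^*$ on $U$. The diffusion with generator $\frac12\mathrm{div}(a\nabla)$ has a symmetric transition density, and its semigroup is strongly continuous on $L^2(\R^d)$. In $U$ it differs from $X$ by a bounded drift. By Girsanov's theorem, the two laws started at $x\in U$ are equivalent up to $e_U$, and their total variation distance on $[0,t]$ tends to $0$ with $t$. Letting $U\uparrow\cO$ gives (i) and (ii).

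(iii) The function $\varphi$ is Borel because $P_t\varphi$ is, by (i). By (ii), the right-continuity of $\varphi(X)$ implies its left-continuity under $\Prb_\nu$. By (i) and the Markov property, $\varphi(X)$ is $\Prb_x$-a.s. continuous on $(0,\infty)$. It is also right-continuous at $0$.

(iv) Take a subsequence with a weak$^*$ limit $\varphi$ in $L^\infty(\nu)$. By (i), $P_t\varphi_n\to P_t\varphi$ everywhere. Hence $e^{-t}P_t\varphi$ increases, as $t\downarrow0$, to a function $\hat\varphi\le\liminf\varphi_n$. By (i), $\hat\varphi=\varphi$ a.e., so $\hat\varphi$ is $1$-excessive. Since $(\hat\varphi-\varphi_n)^+\to0$ and $\int(\varphi_n-\hat\varphi)d\nu\to0$, the convergence holds in $L^1(\nu)$.

(v) The function $\varphi(x)=\E_xe^{-\zeta_F}$ is $1$-excessive and $F^{\reg}=\{\varphi=1\}$. For $t<\zeta_F$ we have $e^{-t}\varphi(X_t)=\E_x[e^{-\zeta_F}|\F_t]$. Both sides are continuous, so $\varphi(X_{\zeta_F})=1$ if $0<\zeta_F<\infty$. The case $\zeta_F=0$ follows from the zero-one law. Finally $P_t\ind_F\to0$ on $F\setminus F^{\reg}$, so this set is negligible by (i).
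\end{proof}

The next lemma describes the limit of a single stopping rule. It is a probabilistic form of the compactness theorem for relaxed Dirichlet problems \cite{BDM}. The idea of recovering the limit from the function $w$ is that of Dal Maso and Garroni \cite{DG}.

\begin{lem}\label{single}
Let each $\la^n$ be a bounded non-negative Borel function, and let $M^n_t=\exp(-\int_0^t\la^n(X_s)ds)$. There are a subsequence, a Borel function $w:\cO\to[0,1]$ with $w(X)$ continuous, and a finite continuous non-decreasing additive functional $C$, with the following property. Put
\begin{equation}\label{form}
S=\{w=0\},\quad T=\inf\{t\ge0:X_t\in S\},\quad A_t=\int_0^t\frac{dC_s}{w(X_s)},\quad M_t=e^{-A_t}\ind_{t<T}.
\end{equation}
Then $M$ is a Markov strategy, and $M^n_t\to M_t$ weakly in $L^2(\Prb_\nu)$ for each $t>0$ such that $\Prb_\nu(T=t)=0$. Moreover
\begin{equation}\label{exact}
\lim_{t\downarrow0}\E_x\big[M_{\delta-t}\circ\vartheta_t\big]=0\qquad\text{for all }x\in S\text{ and }\delta>0.
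\end{equation}
\end{lem}
\begin{proof}
Let $w^n(x)=\E_x\int_0^\infty e^{-s}M^n_sds$. The function $1-w^n=\int_0^\infty e^{-s}P_s(\la^nw^n)ds$ is $1$-excessive. Along a subsequence, $w^n\to w$ in $L^1(\nu)$, where $1-w$ is $1$-excessive and $w(X)$ is continuous. A bounded $1$-excessive function which is continuous along the paths is the $1$-potential of a continuous additive functional \cite[Ch.~IV, \S3]{BG}. So $1-w(x)=\E_x\int_0^\infty e^{-s}dC_s$, and
\begin{equation}\label{dm}
e^{-t}w(X_t)+\int_0^te^{-s}(ds-dC_s)\quad\text{is a martingale.}
\end{equation}
By continuity, $w(X_T)=0$ if $T<\infty$, and $A$ is finite and continuous on $[0,T)$. Thus (\ref{form}) defines a Markov strategy.

From any further subsequence we can extract one along which $M^n_q$ converges weakly in $L^2(\Prb_\nu)$ for all rational $q>0$. Let $\tilde M$ be the right-continuous regularization of the limit. By monotonicity, $M^n_t\to\tilde M_t$ weakly at each $t>0$ where $\E_\nu\tilde M_t$ is continuous. By the Markov property,
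$$e^{-t}M^n_tw^n(X_t)=\E_\nu\Big[\int_t^\infty e^{-s}M^n_sds\,\Big|\,\F_t\Big].$$
Since $w^n(X_t)\to w(X_t)$ in probability, we get for almost every $t$, and then for all $t$ by right-continuity,
\begin{equation}\label{limmart}
e^{-t}\tilde M_tw(X_t)=\E_\nu\Big[\int_t^\infty e^{-s}\tilde M_sds\,\Big|\,\F_t\Big].
\end{equation}
At $t=0$ the right side is also the limit of $w^n(X_0)$. Hence $\tilde M_0=1$ on $\{w(X_0)>0\}$. By (\ref{dm}), (\ref{limmart}) and integration by parts, the process $\int_0^te^{-s}(w(X_s)d\tilde M_s+\tilde M_sdC_s)$ is a local martingale of finite variation, so it vanishes. Therefore $\tilde M=e^{-A}$ on $[0,T)$. Formula (\ref{limmart}) at time $T$ shows that $\tilde M=0$ on $[T,\infty)$. So $\tilde M=M$, which proves the convergence.

Finally, for $h>0$ and a.e. $y$ we have $(1-e^{-h})\E_yM_h\le\E_y\int_0^\infty e^{-s}M_sds=w(y)$. If $x\in S$ then $\E_xw(X_t)\to0$ as $t\to0$, and (\ref{exact}) follows from Lemma \ref{diff}(i).
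\end{proof}

\section{The penalized system}

In equilibrium the game will end when $X$ hits $\Sigma$. We therefore penalize only in $D$. For $\mathbf t=(t_1,\dots,t_N)\in[0,\infty]^N$ put
\begin{equation}\label{pi}
\pi_i(\mathbf t)=e^{-r\tau}\max\{G_{ij}(X_\tau):\ t_j\wedge\zeta=\tau\},\qquad\text{where }\tau=\zeta\wedge\min_jt_j .
\end{equation}
This is a.s. an upper semicontinuous function of $\mathbf t$, bounded by $\Gamma$. If $\tau=\zeta$ it equals $e^{-r\zeta}\Phi_i(X_\zeta)$, where $\Phi_i=\max_jG_{ij}$.

Given bounded Borel functions $\la_j\geq0$, we give player $j$ a \emph{clock}, that is, a Poisson process with intensity $\la_j(X_t)$. The clocks are independent given $X$, and they keep running after the end of the game. Let $u^\la_i(x)$ be the expectation under $\Prb_x$ of $\pi_i$, evaluated at the first rings of the $N$ clocks. With $\Lambda_t=\exp(-\int_0^t\sum_j\la_j(X_s)ds)$,
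\begin{equation}\label{ula}
u_i^\la(x)=\E_x\Big[\int_0^\zeta e^{-rt}\Lambda_t\sum_j(\la_jG_{ij})(X_t)\,dt+e^{-r\zeta}\Lambda_\zeta\Phi_i(X_\zeta)\Big].
\end{equation}
Let $\cO_n\uparrow\cO$ be relatively compact open sets.

\begin{prop}
For every $n$ there are Borel functions $\la^n_j$ such that, with $u^n=u^{\la^n}$,
\begin{equation}\label{fix}
\la^n_j=n\,\ind_{D\cap\cO_n}\min\big(1,(R_j-u^n_j)^+\big),\qquad j=1,\dots,N.
\end{equation}
\end{prop}
\begin{proof}
The set of $\la\in L^\infty(\nu)^N$ with $0\le\la_j\le n$ is convex, and it is compact and metrizable for the weak$^*$ topology. Let $\la^{(k)}\to\la$ in this set. For $0<s<s'$ the pair $(X_s,X_{s'})$ has a density, so
$$\E_x\Big(\int_0^t(\la^{(k)}_j-\la_j)(X_s)ds\Big)^2\to0 .$$
These integrals are $n$-Lipschitz in $t$, so they tend to $0$ locally uniformly, in probability. By (\ref{ula}) and (H2), $u^{\la^{(k)}}\to u^\la$ pointwise. Hence the map $\la\mapsto\big(n\ind_{D\cap\cO_n}\min(1,(R_j-u^\la_j)^+)\big)_j$ is continuous, and it has a fixed point by the Schauder--Tychonoff theorem. Changing $\la$ on a null set does not change $u^\la$, so we can arrange that (\ref{fix}) holds everywhere.
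\end{proof}

We denote by $\tau^n_j$ the first ring of the clock with intensity $\la^n_j$. Since $|u^n_i(x)|\le\E_x\Gamma$, the functions $u^n_i$ are locally bounded uniformly in $n$, and $e^{-rt}|u^n_i(X_t)|\le\E_x[\Gamma|\F_t]$. By the strong Markov property and Lemma \ref{diff}(v), for $x\in D$ the processes $Y^i=u^n_i(X)$ solve on $[0,\zeta]$ the system of BSDEs
\begin{equation}\label{pen}
-dY^i_t=\Big(\sum_j\la^n_j(X_t)\big(G_{ij}(X_t)-Y^i_t\big)-rY^i_t\Big)dt-Z^i_tdB_t,\qquad Y^i_\zeta=\Phi_i(X_\zeta).
\end{equation}

We first show that the obstacles are respected in the limit.

\begin{lem}\label{obst}
For every compact $K\subset\cO$ and every $i$, $\ \sup_{K\cap D}(R_i-u^n_i)^+\to0$.
\end{lem}
\begin{proof}
Fix $x_0\in\overline D$, and let $c_0$ bound all the $|G_{ij}|$ and $|u^n_i|$ near $x_0$. For small $\eps>0$, choose a small ball $U$ centred at $x_0$ on which $|G_{ij}-G_{ij}(x_0)|\le\eps$ for all $i,j$. Take $n$ so large that $U\subset\cO_n$. For $\gamma\in(0,1)$ put
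$$y_t=\big(R_i(x_0)-\eps-\gamma-Y^i_t\big)^+,\qquad t\le\zeta\wedge e_U .$$
Then $y\le2c_0$, and $y_\zeta=0$ on $\{\zeta\le e_U\}$ because $\Phi_i\ge R_i$. On $\{y_t>0\}$, the term $j=i$ in (\ref{pen}) is at least $n\gamma^2$.

Suppose that $i$ is not eager at $x_0$, and take $\gamma=\eps$. On $\{y_t>0\}$ the terms $j\neq i$ are non-negative. By Tanaka's formula, $e^{-\kappa_nt}y_t$ is a submartingale up to $\zeta\wedge e_U$, where $\kappa_n=(n\eps^2-rc_0)/(2c_0)\to\infty$. So $y_0\le2c_0\E_xe^{-\kappa_ne_U}$. This tends to $0$ uniformly on the concentric ball $U'$ of half the radius. For large $n$ we thus have $R_i-u^n_i\le4\eps$ and $\la^n_i\le4n\eps$ on $U'\cap D$.

At most one player $i$ is eager at $x_0$. For this player we repeat the argument in $U'$, with $\gamma=\eps^{1/3}$. By the bound just proved for the other players, the drift in (\ref{pen}) is at least $n(\eps^{2/3}-8Nc_0\eps)-rc_0$ on $\{y_t>0\}$. This tends to $\infty$ if $\eps$ is small. Hence $R_i-u^n_i\le3\eps+\eps^{1/3}$ in $D$ near $x_0$, for large $n$. We conclude by the compactness of $K\cap\overline D$.
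\end{proof}

We now consider a deviation of player $i$. Given times $(t_l)_{l\ne i}$, let $\rho=\zeta\wedge\min_{l\ne i}t_l$. Let $F=G_{il}(X_\rho)$, where $l\neq i$ is the least index with $t_l\wedge\zeta=\rho$. By (H3), $F=G_i(X_\zeta)$ when $\rho=\zeta<\infty$. For a stopping time $\theta$ put
\begin{equation}\label{W}
W_i(\theta)=e^{-r\rho}F\,\ind_{\rho\le\theta}+e^{-r\theta}R_i(X_\theta)\ind_{\theta<\rho}.
\end{equation}
When $t_l=\tau^n_l$ we write $\rho^n_i$ and $W^n_i(\theta)$.

Let $\Lambda_t'=\exp(-\int_0^t\sum_{l\ne i}\la^n_l(X_s)ds)$. The term $j=i$ in (\ref{pen}) is non-negative. Therefore
$$e^{-rt}\Lambda'_tY^i_t+\int_0^te^{-rs}\Lambda'_s\sum_{l\ne i}(\la^n_lG_{il})(X_s)ds$$
is a supermartingale of class (D) on $[0,\zeta]$. Since $\Phi_i\ge G_i$ on $\Sigma$, for $x\in D$ and bounded $\theta$ we obtain
\begin{equation}\label{dev}
u^n_i(x)\ \ge\ \E_xW^n_i(\theta)-\E_x\big[e^{-r\theta}(R_i-u^n_i)^+(X_\theta)\ind_{\theta<\zeta}\big].
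\end{equation}

It follows that a reluctant player stops only where the game is unlikely to end soon without him.

\begin{lem}\label{sep}
Let $K$ be a compact subset of $\{\Delta_j>0\}$, and put
$$\eta(\delta)=\limsup_{n\to\infty}\ \sup\big\{\Prb_x(\rho^n_j\le\delta):\ x\in K,\ \la^n_j(x)>0\big\},$$
with $\sup\emptyset=0$. Then $\eta(\delta)\to0$ as $\delta\to0$.
\end{lem}
\begin{proof}
Let $c=\min_K\Delta_j$ and $\eps>0$. Choose a small radius such that, for each $x\in K$, all the payoffs differ by at most $\eps$ from their values at $x$ on the ball $U$ of that radius around $x$. If $\la^n_j(x)>0$, then $x\in D$ and $u^n_j(x)<R_j(x)$. We apply (\ref{dev}) with $\theta=\delta\wedge e_U$ and use Lemma \ref{obst}. This gives, uniformly in such $x$,
$$R_j(x)\ge R_j(x)+c\,\Prb_x(\rho^n_j\le\theta)-\eps-c_1\delta-o(1)\qquad\text{as }n\to\infty,$$
where the term $c_1\delta$ accounts for the discount. Since $\sup_{x\in K}\Prb_x(e_U\le\delta)\to0$, we get $\limsup_{\delta\to0}\eta(\delta)\le\eps/c$.
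\end{proof}

We shall use the lemma in the following form, which results from the Markov property. For any initial law and any $t\geq0$, let $\alpha$ be the first ring of clock $j$ after $t$. Then
\begin{equation}\label{forward}
\limsup_n\ \Prb\big(X_\alpha\in K,\text{ and in }(\alpha,\alpha+\delta]\text{ another clock rings or $X$ visits }\Sigma\big)\le\eta(\delta).
\end{equation}

\section{Independence via time reversal}

For each set $J$ of players we apply Lemma \ref{single} to $\sum_{j\in J}\la^n_j$, along a common subsequence. We obtain strategies $M^{n,J}$ and their limits $M^J$. For $J=\{j\}$ the objects in (\ref{form}) are denoted by $S_j$, $T_j$, $A^j$ and $M^j$. Let $\tau_1,\dots,\tau_N$ be the times given by $M^1,\dots,M^N$, which are \emph{independent} given $X$.

For $s<t$ we write $M(s,t)=M_{t-s}\circ\vartheta_s$, and we put $M(s,s)=1$. Each $M^J$ has only countably many fixed times of discontinuity under $\Prb_\nu$. We can therefore choose $a>0$ such that the set $\T$ of positive rational multiples of $a$ contains none of them.

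On disjoint time intervals, independence is automatic.

\begin{lem}\label{prod}
Let $0=t_0<t_1<\dots<t_q$ with $t_1,\dots,t_q\in\T$, and let $J_1,\dots,J_q$ be sets of players, possibly empty. Then, weakly in $L^2(\Prb_\nu)$,
$$\prod_{l=1}^qM^{n,J_l}(t_{l-1},t_l)\longrightarrow\prod_{l=1}^qM^{J_l}(t_{l-1},t_l).$$
\end{lem}
\begin{proof}
First replace each interval by $[t_{l-1},t_l-\eps]$, with $\eps\in\T$ small. By Lemma \ref{diff}(i), the joint law of these $q$ pieces of path is absolutely continuous with respect to the law of $q$ independent pieces started from $\nu$. Under the latter law, the product converges weakly$^*$ in $L^\infty$ by Lemma \ref{single}. So it does under the former. Shortening the $l$-th interval changes the corresponding factor by a non-negative variable. Its expectation converges to $\E_\nu[M^{J_l}(t_{l-1},t_l-\eps)-M^{J_l}(t_{l-1},t_l)]$, which tends to $0$ with $\eps$.
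\end{proof}

\begin{lem}\label{disj}
If $x\in S_j$ and $j$ is reluctant at $x$, then $x\notin\Sigma^{\reg}$, and $x\notin S_k$ for all $k\ne j$.
\end{lem}
\begin{proof}
Let $K$ be a closed ball around $x$ contained in $\{\Delta_j>0\}$. Suppose that $x\in S_k$, and take $t<s<\delta$ in $\T$. Consider under $\Prb_x$ the event that $X$ stays in $K$ until $s$, clock $j$ rings in $(t,s)$, and clock $k$ rings in $(s,\delta)$. By (\ref{forward}), Lemma \ref{single} and Lemma \ref{diff}(i),
$$\eta(\delta)\ge1-\Prb_x(X\text{ leaves $K$ before }s)-\E_xM^j(t,s)-\E_xM^k(s,\delta).$$
Let $t\to0$ and then $s\to0$. By (\ref{exact}) we get $\eta(\delta)=1$ for all $\delta\in\T$, which contradicts Lemma \ref{sep}. If $x\in\Sigma^{\reg}$, the same argument applies with a visit to $\Sigma$ during $(s,\delta)$ in place of the ring of clock $k$.
\end{proof}

In particular the sets $S_j\cap D$ are disjoint. Given $X$, the law of $\tau_j$ has no finite atom other than $T_j$, and $X_{T_j}\in S_j$. Hence, for $j\neq k$ and any initial law,
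\begin{equation}\label{noatom}
\tau_k\ne\tau_j\ \text{ and }\ \tau_k\ne T_j\qquad\text{a.s. on }\{\tau_k<\infty,\ X_{\tau_k}\in D\}.
\end{equation}

The main step is the corresponding statement for the penalized times. Fix $t\in\T$. For $\delta$ of the form $2^{-q}t$, we divide $[0,t]$ into intervals of length $\delta$, called \emph{$\delta$-cells}.

\begin{lem}\label{noties}
For $j\ne k$,
$$\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \Prb_\nu\big(t<\zeta,\ \tau^n_j\text{ and }\tau^n_k\text{ lie in the same $\delta$-cell}\big)=0 .$$
\end{lem}
\begin{proof}
Call this event $H^n_\delta$. We use a second, coarser mesh $\eps=2^{-p}t$. On $H^n_\delta$, let $[s-\eps,s]$ be the $\eps$-cell which contains the two times. In Steps 1 to 3 we discard parts of $H^n_\delta$ whose probability is small. In Step 4 we treat what remains.

\emph{Step 1: we may assume that $s<T_j\wedge T_k$.} For each of the finitely many possible values of $s$ with $s>\eps$,
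$$\Prb_\nu(T_j\le s-\eps<\tau^n_j)\to\E_\nu\big[M^j_{s-\eps}\ind_{T_j\le s-\eps}\big]=0.$$
So if $T_j\le s$ we may assume that $T_j$ lies in the same $\eps$-cell as $\tau^n_k$. By Lemma \ref{single}, the upper limit of the probability of this case is at most $\Prb_\nu(|\tau_k-T_j|\le\eps,\ T_j\le t<\zeta)$. On $\{t<\zeta\}$ the path stays in $D$ during $[0,t]$, $\Prb_\nu$-a.s., by Lemma \ref{diff}(v). Thus (\ref{noatom}) shows that this bound tends to $0$ with $\eps$. The same holds with $j$ and $k$ exchanged.

\emph{Step 2: we may assume that neither clock rings in a later $\delta$-cell of $[s-\eps,s]$.} Let $[t',t'']$ be a $\delta$-cell in $[s-\eps,s]$. By Lemma \ref{prod}, the probability that $s<T_j$, that $\tau^n_j\in[t',t'']$ and that clock $j$ rings in $(t'',s)$ converges to
$$\E_\nu\big[M^j(0,t')\,(1-M^j(t',t''))\,(1-M^j(t'',s))\,\ind_{s<T_j}\big].$$
The sum of these terms over all the cells is at most
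$$\E_\nu\big[\big(1-M^j(s_j-\eps,s_j)\big)\ind_{\tau_j\le t,\ s_j<T_j}\big],$$
where $s_j$ is the right end of the $\eps$-cell of $\tau_j$. This bound does not depend on $\delta$. It tends to $0$ with $\eps$, because $A^j$ is continuous on $[0,T_j)$. The same holds for $k$.

\emph{Step 3: localization.} Up to an event of arbitrarily small probability, on $\{t<\zeta\}$ the path stays during $[0,t]$ in a compact set $K\subset D$. On $K$ we have $\max(\Delta_j,\Delta_k)\ge2c$ for some $c>0$. With probability tending to $1$ as $\delta\to0$, the processes $\Delta_j(X)$ and $\Delta_k(X)$ oscillate by less than $c$ on every $\delta$-cell. Then, during the $\delta$-cell of $\tau^n_j$ and $\tau^n_k$, the path stays in $K_j=K\cap\{\Delta_j\ge c\}$ or stays in $K_k=K\cap\{\Delta_k\ge c\}$. By symmetry we consider only the first case.

\emph{Step 4: time reversal.} For fixed $s$, let $Q_s$ be the following event: clock $j$ rings in $[0,s]$, its \emph{first} ring $\alpha$ satisfies $X_\alpha\in K_j$, and clock $k$ rings in $(\alpha,\alpha+\delta]\cap[0,s]$. Let $Q_s'$ be its mirror image: clock $j$ rings in $[0,s]$, its \emph{last} ring $\alpha'$ in this interval satisfies $X_{\alpha'}\in K_j$, and clock $k$ rings in $[\alpha'-\delta,\alpha')\cap[0,s]$.

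The conditional probability of $Q_s$ given $X$ is a measurable functional $\beta^n_\delta$ of $(X_v)_{v\le s}$, with values in $[0,1]$. A Poisson process read backwards is a Poisson process with the reversed intensity. So the conditional probability of $Q'_s$ is the same functional of $(X_{s-v})_{v\le s}$. By (\ref{forward}) and Lemma \ref{sep}, $\beta^n_\delta$ tends to $0$ in probability as $n\to\infty$ and then $\delta\to0$. This property is preserved by an absolutely continuous change of measure. Lemma \ref{diff}(ii) therefore gives
\begin{equation}\label{both}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \Prb_\nu(Q_s\cup Q'_s)=0 .
\end{equation}

On the part of $H^n_\delta$ which remains, the first and the last ring of clock $j$ in $[0,s]$ lie in the same $\delta$-cell as $\tau^n_k$, and $X\in K_j$ on this cell. If $\tau^n_k>\tau^n_j$ then $Q_s$ occurs. If $\tau^n_k<\tau^n_j$ then $Q'_s$ occurs. Equality has probability zero. For fixed $\eps$ there are finitely many values of $s$, so (\ref{both}) disposes of this part. It remains to let $\eps\to0$ and $K\uparrow D$.
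\end{proof}

We now give the main result of this section.

\begin{prop}\label{indep}
Let $\pi(\omega,\mathbf t)$ be measurable, bounded in absolute value by $\Gamma(\omega)$, and a.s. upper semicontinuous in $\mathbf t\in[0,\infty]^N$. Then
$$\limsup_n\ \E_\nu\,\pi(\tau^n_1\wedge\zeta,\dots,\tau^n_N\wedge\zeta)\ \le\ \E_\nu\,\pi(\tau_1\wedge\zeta,\dots,\tau_N\wedge\zeta).$$
\end{prop}
\begin{proof}
We first show that, for $t\in\T$ and every $J$,
\begin{equation}\label{factor}
M^J_t=\prod_{j\in J}M^j_t\qquad\Prb_\nu\text{-a.s. on }\{t<\zeta\}.
\end{equation}
For numbers $z_j\in[0,1]$, Bonferroni's inequalities read
$$0\le\prod_jz_j-1+\sum_j(1-z_j)\le\sum_{j<k}(1-z_j)(1-z_k).$$
Let $I$ be a $\delta$-cell. We apply these inequalities to $z_j=M^j(I)$, and also to $z_j=M^{n,j}(I)$, in which case we pass to the weak limit. This yields
$$\Big|M^J(I)-\prod_{j\in J}M^j(I)\Big|\le\sum_{j<k\text{ in }J}\Big(D_{jk}(I)+(1-M^j(I))(1-M^k(I))\Big),$$
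where $D_{jk}=1-M^j-M^k+M^{\{j,k\}}$ is the weak limit of $(1-M^{n,j})(1-M^{n,k})$. Next, for $a_l,b_l\in[0,1]$, an induction shows that
$$\Big|\prod_la_l-\prod_lb_l\Big|\le\sum_l|a_l-b_l|\prod_{l'<l}\min(a_{l'},b_{l'}).$$
We use this for the successive cells $I_l=[t_l,t_{l+1}]$. Since $M^J\le M^{\{j,k\}}$, the difference of the two sides of (\ref{factor}) is at most the sum over $j<k$ of
$$\sum_lM^{\{j,k\}}(0,t_l)D_{jk}(I_l)+\sum_lM^j(0,t_l)M^k(0,t_l)(1-M^j(I_l))(1-M^k(I_l)).$$
Take expectations on $\{t<\zeta\}$. By Lemma \ref{prod}, the first sum gives the limit in $n$ of the probability in Lemma \ref{noties}. The second gives the probability that $t<\zeta$ and that $\tau_j$ and $\tau_k$ lie in the same $\delta$-cell. Both tend to $0$ with $\delta$, by Lemma \ref{noties} and (\ref{noatom}). This proves (\ref{factor}).

Now let $t_j\in\T$ for $j\in J$. The product $\prod_{j\in J}M^{n,j}_{t_j}$ is of the form considered in Lemma \ref{prod}, with a decreasing family of sets of players. The identity (\ref{factor}) remains true after a shift, by Lemma \ref{diff}(i). Hence, weakly in $L^2(\Prb_\nu)$,
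$$\Prb_\nu\big(\tau^n_j\wedge\zeta>t_j\ \ \forall j\in J\,\big|\,X\big)\longrightarrow\ind_{\max_jt_j<\zeta}\prod_{j\in J}M^j_{t_j}=\Prb_\nu\big(\tau_j\wedge\zeta>t_j\ \ \forall j\in J\,\big|\,X\big).$$
Thus $(\tau^n_j\wedge\zeta)_j$ converges to $(\tau_j\wedge\zeta)_j$ stably with respect to $X$. The assertion is the portmanteau theorem for stable convergence \cite{JM}.
\end{proof}

\section{Existence of an equilibrium}

Let $\Sigma_j=\Sigma\cap\{\Delta_j\le0\}$. The strategy of player $j$ is
\begin{equation}\label{eq}
\hat M^j_t=e^{-A^j_t}\,\ind_{\{X_s\notin\hat S_j\text{ for all }s\le t\}},\qquad \hat S_j=S_j\cup\Sigma_j^{\reg}.
\end{equation}
It is a Markov strategy. By Lemma \ref{diff}(v) it consists in stopping at $\tau_j\wedge\zeta_{\Sigma_j}$. Let $u_i(x)$ be the payoff of player $i$ when everybody follows (\ref{eq}). Let $J(x)=\{j:x\in\hat S_j\}$ be the set of players who stop at once from $x$.

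\begin{lem}\label{static}
Suppose that $J(x)$ has at least two elements, contains every player who is eager at $x$, and contains none who is reluctant at $x$. Then no player has a profitable deviation from $x$. If moreover $x\in\overline D$, then $u_i(x)=\Phi_i(x)$ for all $i$. The hypothesis holds at every $x\in\Sigma^{\reg}$.
\end{lem}
\begin{proof}
The hypothesis implies that $x\in\Sigma$, and that the game ends at time $0$ whatever player $i$ does. He receives $G_i(x)$ if he does not stop, and a number between $R_i(x)$ and $G_i(x)$ if he stops. So stopping is optimal when $\Delta_i(x)\le0$, and not stopping is optimal when $\Delta_i(x)\ge0$. If $x\in\overline D$, at most one player is eager, and he receives $R_i(x)$ by (H4)(ii). Every player then receives $\max(R_i(x),G_i(x))=\Phi_i(x)$.

Let $x\in\Sigma^{\reg}$. The set $\Sigma$ is the union of the sets $\Sigma_j\cap\Sigma_k$, $j\neq k$. By the zero-one law $x$ is regular for one of them, so $J(x)$ has at least two elements. If $i$ is eager at $x$, then $\Sigma_i=\Sigma$ near $x$, so $i\in J(x)$. If $i$ is reluctant at $x$, then $x\notin\Sigma_i$, and $x\notin S_i$ by Lemma \ref{disj}.
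\end{proof}

Thus the game ends by time $\zeta$, even if one player deviates. By Lemma \ref{static}, Lemma \ref{diff}(v) and (\ref{noatom}),
\begin{equation}\label{u}
u_i(x)=\E_x\,\pi_i(\tau_1,\dots,\tau_N)\qquad\text{for }x\in D.
\end{equation}

From now on $\rho$, $F$ and $W_i(\theta)$ are those of (\ref{W}) with $t_l=\tau_l$. We put
$$v_i(x)=\sup_\theta\E_xW_i(\theta).$$
The map $t\mapsto W_i(t)$ is right-continuous, continuous at $\infty$ and bounded by $\Gamma$. The supremum can therefore be restricted to a countable family $\Theta$ which does not depend on $x$. We take the stopping times with finitely many rational values $q$, such that each $\{\theta=q\}$ belongs to a fixed countable algebra generating $\sigma(X_s,s\le q)$, these algebras being increasing in $q$.

\begin{lem}\label{ae}
Almost everywhere in $D$ we have $u_i\ge R_i$ and $u_i\ge v_i$.
\end{lem}
\begin{proof}
Let $K$ be a compact subset of $D$. By (\ref{u}) and Proposition \ref{indep},
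$$\limsup_n\int_Ku^n_i\,d\nu\le\int_Ku_i\,d\nu .$$
Together with Lemma \ref{obst}, this gives the first inequality.

Let $\theta\in\Theta$. For all but countably many $\eps>0$ we have $\Prb_\nu(\rho=\theta+\eps)=0$. Regard $W_i(\theta+\eps)$ as a function of $(t_l)_{l\ne i}$. By (H3) it is continuous, except where $\rho=\theta+\eps$ and where two of the $t_l$ equal $\rho<\zeta$. Giving it the least of the competing values at those points, we obtain a lower semicontinuous minorant. By (\ref{noatom}), on $\{X_0\in K\}$ this minorant agrees a.s. with $W_i(\theta+\eps)$ at $(\tau_l)_{l\neq i}$. The last term of (\ref{dev}) tends to $0$ in $L^1(K,\nu)$, by Lemma \ref{obst} and dominated convergence. Proposition \ref{indep} and (\ref{dev}) now give
$$\int_K\E_xW_i(\theta+\eps)\,\nu(dx)\le\liminf_n\int_Ku^n_i\,d\nu\le\int_Ku_i\,d\nu .$$
Let $\eps\downarrow0$. Since $K$ is arbitrary and $\Theta$ is countable, $v_i\le u_i$ a.e. in $D$.
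\end{proof}

It remains to pass from almost every initial state to every initial state, and to allow a deviating player to provoke a tie.

\begin{thm}\label{main}
Under (H1)--(H4), for any dimension $d\geq1$ and any number $N\geq2$ of players, the game has a Markov perfect equilibrium. It is given by (\ref{eq}): player $j$ stops for sure on the Borel set $\hat S_j$, and before reaching this set he stops according to the continuous additive hazard $A^j$.
\end{thm}
\begin{proof}
Fix $x$ and $i$. By Lemma \ref{static} we may assume that $x\notin\Sigma^{\reg}$. Then $\zeta>0$ a.s., $X_t\in D$ for $0<t<\zeta$, and $J(x)=\{j:x\in S_j\}$. Let $U$ be a small ball around $x$. For each player $k$ put
$$\bar u_k(t)=\E_x\big[u_k(X_t)\ind_{t<\zeta\wedge e_U}\big].$$
By Lemma \ref{ae} and Lemma \ref{diff}(i),
\begin{equation}\label{low}
\liminf_{t\to0}\bar u_k(t)\ge R_k(x).
\end{equation}

\emph{Step 1: the limit of $\bar u_k(t)$.} Up to a term which vanishes as $t\to0$, $\bar u_k(t)$ is the payoff of $k$ when everybody stays idle until $t$ and then follows (\ref{eq}). If $J(x)=\emptyset$, the probability that (\ref{eq}) prescribes a stop before $t$ tends to $0$. So $\bar u_k(t)\to u_k(x)$.

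Suppose that $J(x)\ne\emptyset$. For $j\in J(x)$ and $\delta>0$ we have $\E_xM^j(t,\delta)\to0$ as $t\to0$, by (\ref{exact}). For $l\notin J(x)$ we have $M^l(t,\delta)\ge M^l_\delta$, which tends to $1$ as $\delta\to0$. So the delayed game ends at a time which tends to $0$ in probability, and with probability tending to $1$ it is ended by a member of $J(x)$. The payoffs are dominated by $\Gamma$. Hence all the limit points of $\bar u_k(t)$ lie in the convex hull of $\{G_{kj}(x):j\in J(x)\}$.

In particular, $\bar u_k(t)\to u_k(x)$ whenever $J(x)$ has at most one element.

\emph{Step 2: another player stops at once.} Suppose that $J(x)$ has at least two elements. By Lemma \ref{disj} none of them is reluctant, so $x\in\Sigma$. For $k\notin J(x)$, Step 1 and (\ref{low}) give $G_k(x)\ge R_k(x)$, so $k$ is not eager. Thus Lemma \ref{static} applies.

Suppose that $J(x)=\{j\}$ with $j\ne i$. Then $u_i(x)=G_{ij}(x)\ge R_i(x)$, by Step 1 and (\ref{low}). By (H4)(i), player $i$ gains nothing by stopping too.

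\emph{Step 3: $J(x)\subset\{i\}$.} Now $\rho>0$ a.s. Let $\theta\in\Theta$. By the Markov property at time $t$ and Lemma \ref{ae},
$$\E_x\big[W_i(\theta\vee t)\ind_{t<\rho\wedge e_U}\big]\le\E_x\big[e^{-rt}v_i(X_t)\ind_{t<\rho\wedge e_U}\big]\le\E_x\big[e^{-rt}u_i(X_t)\ind_{t<\rho\wedge e_U}\big].$$
As $t\to0$ the left side tends to $\E_xW_i(\theta)$. The right side tends to $u_i(x)$, by Step 1 and because $u_i$ is bounded on $U$. So $v_i(x)\le u_i(x)$.

Finally, let player $i$ use an arbitrary stopping time $\theta$. His discounted reward is $W_i(\theta)$, except on $\{\theta=\rho<\infty\}$, where it is at most $e^{-r\theta}\max(R_i(X_\theta),F)$. If $\theta=0$ there is no tie, so by the zero-one law we may assume that $\theta>0$ a.s. Define $g=G_{il}$ on $S_l\cap D$ for $l\ne i$, $g=G_i$ on $\Sigma$, and $g=R_i$ elsewhere. Given $X$, the only finite atom of $\tau_l$ is $T_l$. Hence $F=g(X_\theta)$ a.s. on $\{\theta=\rho<\infty\}$.

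Let $H=\{\theta<\infty,\ R_i(X_\theta)>g(X_\theta)\}$, and let $\theta_m<\theta$ be stopping times which increase to $\theta$. Put $H_m=\{\Prb_x(H|\F_{\theta_m})>1/2\}$. Since martingales are continuous, $\ind_{H_m}\to\ind_H$ a.s. Let $\theta'_m$ be the stopping time equal to $\theta_m$ on $H_m$ and to $\theta$ elsewhere. Then $W_i(\theta'_m)$ converges a.s. to $e^{-r\theta}\max(R_i(X_\theta),F)$ on $\{\theta=\rho<\infty\}$, and to $W_i(\theta)$ elsewhere. By dominated convergence, the payoff of $\theta$ is at most $\lim_m\E_xW_i(\theta'_m)\le v_i(x)\le u_i(x)$.
\end{proof}

\begin{rem}
A finite horizon would amount to replacing $X_t$ by $(t,X_t)$. For that process parts (ii) and (iii) of Lemma \ref{diff} fail, and we do not know whether Theorem \ref{main} remains true.
\end{rem}

\section{The system of reflected BSDEs}

We end by returning to (\ref{rbsde}). Each equilibrium payoff solves a reflected BSDE whose generator is driven by the hazards of the other players. The proof of Theorem \ref{main} shows that $u_i$ is Borel, that $u_i\ge R_i$ everywhere in $D$, and that $u_i=G_{il}$ on $S_l\cap D$.

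\begin{corol}
Let $x\in D$ and $\varrho_i=\zeta\wedge\min_{l\ne i}T_l$. On $[0,\varrho_i)$ the process $Y^i=u_i(X)$ is continuous. There are a predictable process $Z^i$ and a continuous non-decreasing process $K^i$, with $K^i_0=0$, such that on this interval
\begin{equation}\label{system}
\begin{gathered}
-dY^i_t=-rY^i_t\,dt+\sum_{l\ne i}\big(G_{il}(X_t)-Y^i_t\big)dA^l_t+dK^i_t-Z^i_t\,dB_t,\\
Y^i_t\ge R_i(X_t),\qquad\big(Y^i_t-R_i(X_t)\big)dK^i_t=0 .
\end{gathered}
\end{equation}
Moreover, on $[0,\varrho_i\wedge T_i)$ we have $K^i=0$ and $(Y^i_t-R_i(X_t))\,dA^i_t=0$.
\end{corol}
\begin{proof}
We may assume that $\varrho_i>0$. Since $\varrho_i$ is predictable, it suffices to work on $[0,\theta]$ for a bounded stopping time $\theta<\varrho_i$. Put $\Lambda=\exp(-\sum_{l\ne i}A^l)$ and
\begin{gather*}
I_t=\sum_{l\ne i}\int_0^te^{-rs}\Lambda_sG_{il}(X_s)dA^l_s,\\
L_t=I_t+e^{-rt}\Lambda_tR_i(X_t),\qquad U_t=I_t+e^{-rt}\Lambda_tY^i_t .
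\end{gather*}
After averaging over the randomizations of the others, player $i$ earns $L_t$ if he stops at $t<\theta$. He earns $U_\theta$ if he waits until $\theta$ and then follows (\ref{eq}). His equilibrium strategy is a mixture of such choices. By Theorem \ref{main} and the strong Markov property, $U$ is therefore the Snell envelope of $L_t\ind_{t<\theta}+U_\theta\ind_{t=\theta}$. The process $L$ is continuous and bounded by $\Gamma$, and $U_\theta\ge L_\theta$. So $U$ is a continuous martingale minus a continuous non-decreasing process which grows only on $\{U=L\}$ (see \cite{EK}, and Section 3 of \cite{HP}). It\^o's formula gives (\ref{system}).

Before $\varrho_i\wedge T_i$, the process defined like $U$, but with sums over all $l$, is a local martingale by the strong Markov property. Comparing with (\ref{system}) gives $dK^i_t=(R_i(X_t)-Y^i_t)dA^i_t$ there. The left side is non-negative and the right side is non-positive, so both vanish.
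\end{proof}

\end{document}
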